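\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\MSOo}{$\mathsf{MSO}_1$\xspace}
\newcommand{\MSOt}{$\mathsf{MSO}_2$\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharper Bounds in Courcelle's Theorem for Lipschitz Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lipschitz constant of an algorithm bounds how far its output moves when the input weights are perturbed.
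Gima, Kumabe, and Yoshida showed that every \MSOt optimization problem on graphs of bounded treewidth has a $(1\pm\eps)$-approximation algorithm with Lipschitz constant $O((\log\eps^{-1}+\log\log n)\eps^{-1}\log^2 n)$.

We reduce this bound to $\eps^{-1}\log n\,(\log\log n)^{O(1)}$, still in linear time.
For the independent set and max ones problems on instances of arbitrary treewidth $\tw$, the same algorithm has Lipschitz constant $O(\eps^{-1}\tw\log^{3/2}n)$.
For max ones, we prove that this is optimal up to a factor of $O((\log\log n)^{5/2})$ for all treewidths from order $\log\log n$ to $n^{1/3}$.
We also show that no version of the meta-theorem has a Lipschitz constant independent of $n$: for every $c$, some constant treewidth already forces $\Omega(\eps^{-1}(\log\log n)^c)$.
The upper bounds extend to clique-width and to Baker's technique.
\end{abstract}

\section{Introduction}

An algorithm for a weighted optimization problem is \emph{Lipschitz continuous}, in the sense of Kumabe and Yoshida~\cite{KY23}, if a small change of the weights causes only a proportionally small change of its output.
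The input is measured in the $\ell_1$ distance and the output in the expected weighted Hamming distance (see Section~\ref{sec:prelim_lip}).
The constant of proportionality tells us how much of a solution must be revised when the data are corrected.

Gima, Kumabe, and Yoshida~\cite{GKY25} proved an analogue of Courcelle's theorem~\cite{Courcelle90} for this notion.
Its input is an $n$-vertex graph $G=(V,E)$ of treewidth $\tw$, weights $w\in\mathbb{R}_{\geq0}^V$, and a formula $\varphi(X)$ of monadic second-order logic (\MSOt).
The \emph{\MSOt maximization} and \emph{minimization problems} ask for a set $X\subseteq V$ with $G\models\varphi(X)$ of largest and smallest weight, respectively.
For both, they gave a linear-time $(1\pm\eps)$-approximation algorithm with Lipschitz constant
\begin{equation}\label{eq:old}
O\left((f(\tw,|\varphi|)+\log\eps^{-1}+\log\log n)\,\eps^{-1}\log^2n\right).
\end{equation}
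To our knowledge, this is the best bound known.
We improve it as follows.

\begin{theorem}\label{thm:main}
There is a computable function $f$ with the following property.
For any $\eps\in(0,1]$, the \MSOt maximization and minimization problems have $(1-\eps)$- and $(1+\eps)$-approximation algorithms, respectively, with Lipschitz constant at most
\[
f\cdot\eps^{-1}\log n\cdot\min\left\{\sqrt{\log n},\ (\log\log n)^{f}\right\},\qquad\text{where } f=f(\tw,|\varphi|).
\]
The running time is $O(f\cdot n)$.
\end{theorem}

For fixed $\tw$ and $\varphi$, this saves a factor of $(\log n)^{1-o(1)}$ over~\eqref{eq:old}, and the dependence on $\eps$ becomes exactly $\eps^{-1}$.
The gain carries over to the applications in~\cite{GKY25}, which include vertex cover, feedback vertex set, matching, and shortest path on graphs of bounded treewidth.

For concrete problems, the first term of the minimum comes with a linear dependence on the treewidth.
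In the \emph{max ones} (\emph{min ones}) \emph{problem}, we are given a satisfiable 3CNF formula with nonnegative weights on its $n$ variables, and we seek a satisfying assignment whose true variables have the largest (smallest) total weight.
The treewidth of a formula is that of its \emph{primal graph}, in which two variables are adjacent if they share a clause.

\begin{theorem}\label{thm:special}
For any $\eps\in(0,1]$, the maximum weight independent set, max ones, and min ones problems have $(1\pm\eps)$-approximation algorithms with Lipschitz constant $O(\eps^{-1}(\tw+1)\log^{3/2}n)$.
The running time is $2^{O(\tw)}n$.
\end{theorem}

On planar graphs, this improves the bound $O((\eps^{-1}+\log\log n)\eps^{-1}\log^2n)$ of~\cite{GKY25}.

\begin{theorem}\label{thm:baker}
For any $\eps\in(0,1]$, the maximum weight independent set problem on planar graphs has a $(1-\eps)$-approximation algorithm with Lipschitz constant $O(\eps^{-2}\log^{3/2}n)$.
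The running time is $2^{O(1/\eps)}n$.
\end{theorem}

We next turn to lower bounds, which hold regardless of running time.
They concern max ones, which is the \MSOt maximization problem of one fixed formula on a graph of polynomial size and treewidth $O(\tw+1)$; see~\cite[Section~4.2]{GKY25}.
The first shows that the exponent $3/2$ in Theorem~\ref{thm:special} is correct.

\begin{theorem}\label{thm:lb_wide}
There is a constant $C$ such that the following holds for all sufficiently large $n$, all $k$ with $C\log\log n\leq k\leq n^{1/3}$, and all $\eps\in(0,1/112]$.
Every $(1-\eps)$-approximation algorithm for max ones on formulas with at most $n$ variables and treewidth at most $k$ has Lipschitz constant
\[
\Omega\left(\frac{k\log^{3/2}n}{\eps\,(\log\log n)^{5/2}}\right).
\]
The same holds for $(1+\eps)$-approximation algorithms for min ones.
\end{theorem}

In this range, the optimal Lipschitz constant is therefore $\eps^{-1}\tw\log^{3/2}n$ up to a factor of $O((\log\log n)^{5/2})$.
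Taking $k=C\log\log n$ rules out every bound of the form $2^{o(\tw)}\eps^{-1}\log^\alpha n$ with $\alpha<3/2$.
Taking $k=n^{1/3}$ gives an explicit exponent in the $\Omega(n^\delta)$ lower bound of~\cite[Theorem~5]{GKY25}.

If any dependence on the treewidth is allowed, the natural hope is a Lipschitz constant $f(\tw,|\varphi|)/\eps$.
This is false, and so is every other bound that does not involve $n$.

\begin{theorem}\label{thm:lb_narrow}
There is a constant $C$ such that the following holds for every integer $c\geq1$, all sufficiently large $n$, and all $\eps\in(0,36^{-c}/80]$.
Every $(1-\eps)$-approximation algorithm for max ones on formulas with at most $n$ variables and treewidth at most $C\log(c+1)$ has Lipschitz constant $\Omega_c(\eps^{-1}(\log\log n)^{2c})$.
The same holds for $(1+\eps)$-approximation algorithms for min ones.
\end{theorem}

For constant treewidth, our bounds do not match.
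We leave open whether the factor $\log n$ in Theorem~\ref{thm:main} can be removed, leaving $f\cdot\eps^{-1}(\log\log n)^f$.
By Theorem~\ref{thm:lb_narrow}, a bound of that form would be the best possible.

Finally, the upper bound holds for clique-width $\cw$ when $\varphi$ does not quantify over edge sets.

\begin{theorem}\label{thm:clique}
The approximation and Lipschitz guarantees of Theorem~\ref{thm:main} hold for \MSOo maximization and minimization with $f=f(\cw,|\varphi|)$.
The running time is $O(f\cdot n^3)$.
\end{theorem}

\subsection{Technical Overview}

Like~\cite{GKY25}, we run a dynamic program on a decomposition of height $h=O(\log n)$ and randomize each choice.
Each level may lose a fraction $\eps/h$ of the value, so a choice has sensitivity about $h/\eps$.
Their algorithm bases its choices on exact optimal values, and their analysis charges this sensitivity at each of the $h$ levels above a perturbed vertex $u$.

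We instead smooth the table itself, replacing each maximum by an $\ell_q$ norm with $q\approx h/\eps$.
The derivative of a table entry with respect to $w_u$ is then close to the conditional probability that the output contains $u$.
As the algorithm descends toward $u$, these derivatives almost form a bounded martingale.
A level costs $q$ times the \emph{increment} of this martingale, so the total cost is $q$ times its $L^1$ variation.
The variation is always $O(\sqrt h)$.
If the table has boundedly many states per node, the martingale is computed by a branching program of bounded width, and known results on the coin problem bound its variation by $(\log h)^{O(1)}$.

The lower bounds reverse this connection.
We run a branching program along every root-to-leaf path of a tree, and we let the solution decide at each node which half of the children receives the input bit $+1$.
The leaf weights favor one half at each node by a small random bias.
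A good solution must be correlated with these biases, and integration by parts turns the correlation into a derivative.
The Lipschitz condition limits this derivative strongly, because one leaf weight contributes to the biases at all of its $h$ ancestors.
A counter as the branching program gives Theorem~\ref{thm:lb_wide}, and an iterated tribes function gives Theorem~\ref{thm:lb_narrow}.

\subsection{Related Work}

Lipschitz continuous algorithms for individual problems appear in~\cite{KY23,KY25}, and a pointwise variant is studied in~\cite{KY23,LVYZ24}.
The corresponding notion for unweighted inputs is sensitivity~\cite{VY23}.
Lower bounds on sensitivity have been derived from probabilistically checkable proofs~\cite{FY24} and from locally testable codes~\cite{YZ26}.
The lower bound in~\cite{GKY25} is a reduction from~\cite{FY24} and does not apply to bounded treewidth.

Several of our tools are known.
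Sampling with probability proportional to a power of the value is the power mechanism of Epasto et al.~\cite{EMMZ20}.
Smoothing the maximum inside a dynamic program is studied by Mensch and Blondel~\cite{MB18}.
The coin problem for branching programs goes back to Brody and Verbin~\cite{BV10} and Steinberger~\cite{Steinberger13}, and we use a theorem of Steinke, Vadhan, and Wan~\cite{SVW14}.
Iterating the tribes function~\cite{BL85} is a standard way to detect a small bias in bounded width.
Our integration by parts is modeled on the fingerprinting lemma of differential privacy~\cite{DSSUV15,BSU17}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:DP} presents the algorithm and proves Theorem~\ref{thm:main}, treating maximization and minimization together.
Sections~\ref{sec:special} and~\ref{sec:baker} prove Theorems~\ref{thm:special} and~\ref{thm:baker}.
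Section~\ref{sec:lb} proves both lower bounds, and Section~\ref{sec:clique} treats clique-width.
A lemma on martingales is proved in Appendix~\ref{app:variation}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and assume $n\geq4$.
Approximation ratios refer to the expected weight of the output.
As in~\cite{GKY25}, arithmetic on reals, exponentials, logarithms, and sampling take unit time.

\subsection{Tree Decompositions and Dynamic Programming}

A \emph{scheme} over a finite set $V$ consists of the following.
\begin{itemize}
\itemsep=0pt
\item A rooted tree in which each node has at most two children, and a partition of $V$ into possibly empty sets $V_t$, one for each node $t$.
\item A set of \emph{states} for each node. The root has a single state $s_0$.
\item A nonempty set of \emph{transitions} for each state $s$ of each node $t$. A transition $a$ consists of a set $A_a\subseteq V_t$ and a set $\ch(a)$ containing one state of each child of $t$.
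\end{itemize}
Define families of sets from the leaves upward by
\[
\sat(a)=\Big\{A_a\cup\bigcup_{s'\in\ch(a)}X_{s'} : X_{s'}\in\sat(s')\Big\},
\qquad
\sat(s)=\bigcup_a\sat(a).
\]
Here and below, $a$ ranges over the transitions of $s$.
The scheme \emph{represents} $\sat(s_0)$.
It has \emph{width} $K$ if each node has at most $K$ states and each state has at most $K$ transitions.
It has \emph{height} $h$ if each root-to-leaf path has at most $h$ nodes.
We always take $K\geq3$ and $h\geq2$.

We need two known facts.

\begin{lemma}[\cite{BH98,Korhonen21}]\label{lem:td}
A binary tree decomposition of $G$ with width $O(\tw+1)$ and height $O(\log n)$ can be computed in time $2^{O(\tw)}n$.
\end{lemma}

\begin{proposition}[\cite{CM93,CE12}; see {\cite[Section~2]{GKY25}}]\label{prop:scheme}
There is a computable function $f$ such that, for every \MSOt formula $\varphi(X)$ that is satisfiable in $G$, a scheme of width $f(\tw,|\varphi|)$ and height $O(\log n)$ representing $\{X:G\models\varphi(X)\}$ can be computed in time $O(f(\tw,|\varphi|)n)$.
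\end{proposition}

This is the usual dynamic program of Courcelle's theorem on the decomposition of Lemma~\ref{lem:td}.
A vertex belongs to $V_t$ for the node $t$ at which it is forgotten, and states without solutions are discarded.

\subsection{Lipschitz Continuity}\label{sec:prelim_lip}

For $X\subseteq V$, let $w|_X$ be the vector that equals $w$ on $X$ and is zero elsewhere.
For random sets $\bm X$ and $\bm X'$, put
\[
\EM((\bm X,w),(\bm X',w'))=\inf\E\,\big\|\,w|_{\bm X}-w'|_{\bm X'}\big\|_1,
\]
where the infimum is over couplings.
This is the earth mover's distance between two random vectors, so it satisfies the triangle inequality.
The \emph{Lipschitz constant} of a randomized algorithm $\mathcal A$ on a fixed instance is the least $L$ such that
\[
\EM((\mathcal A(w),w),(\mathcal A(w'),w'))\leq L\|w-w'\|_1
\qquad\text{for all } w,w'\in\mathbb R_{\geq0}^V.
\]

The next lemma is proved in Appendix~\ref{app:variation}.
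Markov chains need not be time-homogeneous.

\begin{lemma}\label{lem:variation}
Let $\bm s_0,\dots,\bm s_k$ be a Markov chain with $k\leq h$, a fixed initial state, and at most $K$ states at each time.
Let $\phi$ take values in $[0,1]$, and put $N_j=\E[\phi(\bm s_k)\mid\bm s_j]$.
Then
\[
\E\sum_{j=0}^{k-1}|N_{j+1}-N_j|\leq\Gamma(K,h):=\min\left\{\sqrt h,\ C_K(\log h)^{K^2}\right\},
\]
where $C_K\geq1$ is a computable function of $K$.
\end{lemma}

\section{Lipschitz Continuous Algorithms for \texorpdfstring{\MSOt}{MSO2} Optimization Problems}\label{sec:DP}

We work with an arbitrary scheme of width $K$ and height $h$.
Section~\ref{sec:def} defines the algorithm, Sections~\ref{sec:approx} and~\ref{sec:lip} analyze it, and Section~\ref{sec:together} deduces Theorem~\ref{thm:main}.

\subsection{Definitions}\label{sec:def}

Let
\[
\eta=\frac{\eps}{2h},\qquad Q=\frac{\ln K}{\eta}\geq2,\qquad
q=\begin{cases}Q&\text{for maximization,}\\-Q&\text{for minimization.}\end{cases}
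\]
From the leaves upward, the algorithm computes
\[
\val(a)=w(A_a)+\sum_{s'\in\ch(a)}\val(s'),\qquad
\val(s)=\Big(\sum_a\val(a)^q\Big)^{1/q},\qquad
\pi(a)=\Big(\frac{\val(a)}{\val(s)}\Big)^q.
\]
For minimization, we set $\val(s)=0$ if some transition of $s$ has value zero.
In either case, if $\val(s)=0$, we let $\pi$ be concentrated on the first transition of value zero.
Thus $\pi$ is a probability distribution on the transitions of each state, and all values are continuous functions of $w\in\mathbb R^V_{\geq0}$.

The random set $\DP[s]\in\sat(s)$ is generated from the top down.
We draw a transition $a$ from $\pi$ and return
\[
\DP[a]=A_a\cup\bigcup_{s'\in\ch(a)}\DP[s'],
\]
using independent recursive calls.
The output is $\DP[s_0]$.
We add a subscript $w$ when the weights matter.

By Jensen's inequality and $K^{1/Q}=e^\eta$, a probability distribution $\pi$ on at most $K$ points satisfies
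\begin{equation}\label{eq:jensen}
e^{-\eta}\leq\sum_a\pi(a)^{1+1/Q}\leq1\leq\sum_a\pi(a)^{1-1/Q}\leq e^{\eta}.
\end{equation}
For each choice of sign, the differences $\pi(a)^{1\pm1/Q}-\pi(a)$ are all nonnegative or all nonpositive. Hence
\begin{equation}\label{eq:tilt}
\sum_a\big|\pi(a)^{1\pm1/Q}-\pi(a)\big|\leq2\eta.
\end{equation}

\subsection{Approximation Ratio}\label{sec:approx}

\begin{lemma}\label{lem:approx}
The algorithm has approximation ratio $1-\eps$ for maximization and $1+\eps$ for minimization.
Moreover, $\E[w(\DP[x])]\leq2\val(x)$ for every state or transition $x$.
\end{lemma}
\begin{proof}
Let $\OPT(s)$ be the optimal weight in $\sat(s)$.
For maximization, $\val(s)\geq\max_a\val(a)$, so $\val(s)\geq\OPT(s)$ by induction.
For minimization, $\val(s)\leq\OPT(s)$ in the same way.

We have
\[
\sum_a\pi(a)\val(a)=\val(s)\sum_a\pi(a)^{1+1/q},
\]
also when $\val(s)=0$.
By~\eqref{eq:jensen} and induction, a state at a node whose subtree has height $j$ satisfies
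\[
e^{-\eta j}\val(s)\leq\E[w(\DP[s])]\leq\val(s)\quad(q>0),
\qquad
\E[w(\DP[s])]\leq e^{\eta j}\val(s)\quad(q<0).
\]
Its transitions satisfy the same bounds with $j-1$ in place of $j$.
The lemma follows from $e^{-\eps/2}\geq1-\eps$ and $e^{\eps/2}\leq1+\eps\leq2$.
\end{proof}

\subsection{Lipschitz Constant}\label{sec:lip}

For two weight vectors $w,w'$, write $\EM_s$ for $\EM((\DP_w[s],w),(\DP_{w'}[s],w'))$.

\begin{lemma}\label{lem:coupling}
For every state $s$,
\begin{align*}
\EM_s\leq{}&2\sum_a|\pi_w(a)-\pi_{w'}(a)|\max\{\val_w(a),\val_{w'}(a)\}\\
&+\sum_a\pi_w(a)\Big(\sum_{v\in A_a}|w_v-w'_v|+\sum_{s'\in\ch(a)}\EM_{s'}\Big).
\end{align*}
Moreover, for every $w\in\mathbb R_{\geq0}^V$, we have $\EM_s\to0$ as $w'\to w$.
\end{lemma}
\begin{proof}
Couple the two transitions so that both equal $a$ with probability $\min\{\pi_w(a),\pi_{w'}(a)\}$.
If they agree, couple the recursive calls optimally; this gives the second sum.
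If they differ, continue independently and bound the distance by the sum of the weights of the two outputs.
By Lemma~\ref{lem:approx}, this gives the first sum.

We prove the limit by induction from the leaves.
If $\val_w(s)=0$, then $\EM_s\leq2\val_{w'}(s)\to0$.
Otherwise $\pi$ is continuous at $w$ on the transitions of $s$, and the inequality just proved applies.
\end{proof}

Now fix a vector $w$ with positive coordinates and an element $u\in V$.
On the positive orthant, whether a value is zero does not depend on $w$, and all values and probabilities are smooth.
We may ignore transitions with $\pi(a)=0$, since their probability vanishes on the whole positive orthant.
Write $\partial$ for the partial derivative with respect to $w_u$.

\begin{lemma}\label{lem:local}
All derivatives $\partial\val(s)$ and $\partial\val(a)$ lie in $[0,2]$.
For every state $s$,
\begin{align}
\Big|\partial\val(s)-\sum_a\pi(a)\,\partial\val(a)\Big|&\leq4\eta,\label{eq:drift}\\
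\sum_a|\partial\pi(a)|\,\val(a)&\leq Q\Big(\sum_a\pi(a)\,|\partial\val(a)-\partial\val(s)|+4\eta\Big).\label{eq:cost}
\end{align}
\end{lemma}
\begin{proof}
If $\val(s)=0$, then $\pi$ is constant and all derivatives in question vanish.
Otherwise, differentiating the definitions and using $\val(a)/\val(s)=\pi(a)^{1/q}$ gives
\begin{align}
\partial\val(s)&=\sum_a\pi(a)^{1-1/q}\,\partial\val(a),\label{eq:dval}\\
\partial\pi(a)\cdot\val(a)&=q\,\pi(a)\big(\partial\val(a)-\pi(a)^{1/q}\,\partial\val(s)\big).\label{eq:dpi}
\end{align}
We also have $\partial\val(a)=\bm1[u\in A_a]+\sum_{s'\in\ch(a)}\partial\val(s')$.
At most one of these terms is nonzero, because $u$ lies in only one set $V_t$.
Thus~\eqref{eq:jensen}, \eqref{eq:dval}, and induction place all derivatives of values in $[0,e^{\eta h}]\subseteq[0,2]$.
Applying~\eqref{eq:tilt} to~\eqref{eq:dval} gives~\eqref{eq:drift}, and applying it to~\eqref{eq:dpi} gives~\eqref{eq:cost}.
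\end{proof}

\begin{lemma}\label{lem:lip}
The algorithm has Lipschitz constant $O(\eps^{-1}h\log K\cdot\Gamma(K,h))$.
\end{lemma}
\begin{proof}
Let $w'$ be obtained from $w$ by adding $\delta$ to $w_u$, and put $D(s)=\limsup_{\delta\to0}\EM_s/|\delta|$.
By Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:rec}
D(s)\leq2\sum_a|\partial\pi(a)|\,\val(a)+\sum_a\pi(a)\Big(\bm1[u\in A_a]+\sum_{s'\in\ch(a)}D(s')\Big).
\end{equation}
Let $t_0,\dots,t_{k-1}$ be the path from the root to the node with $u\in V_{t_{k-1}}$, so that $k\leq h$.
The states of all other nodes have $D=0$.

Let $\bm s_j$ be the state that the algorithm visits at $t_j$, and let $\bm s_k\in\{0,1\}$ indicate whether the output contains $u$.
These variables form a Markov chain.
Put $M_j=\partial\val(\bm s_j)$ for $j<k$ and $M_k=\bm s_k$.
The transition $\bm a_j$ drawn at $t_j$ satisfies $\partial\val(\bm a_j)=M_{j+1}$.
Unrolling~\eqref{eq:rec} along the path, and using~\eqref{eq:cost} and $4\eta h\leq2$, we get
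\begin{equation}\label{eq:total}
D(s_0)\leq1+2Q\Big(\E\sum_{j=0}^{k-1}|M_{j+1}-M_j|+2\Big).
\end{equation}

Let $e_i=M_i-\E[M_{i+1}\mid\bm s_i]$.
This is a function of $\bm s_i$, and $|e_i|\leq4\eta$ by~\eqref{eq:drift}.
Define $N^{(i)}_j=\E[e_i\mid\bm s_j]$ for $j\leq i$ and $N^{(i)}_j=0$ for $j>i$.
Telescoping gives
\[
M_j=\E[\bm s_k\mid\bm s_j]+\sum_{i=0}^{k-1}N^{(i)}_j.
\]
Write $\Gamma=\Gamma(K,h)$.
By Lemma~\ref{lem:variation}, the first process on the right has expected variation at most $\Gamma$.
The process $N^{(i)}$ has expected variation at most $8\eta\Gamma$ up to time $i$, by the same lemma after rescaling, and it then makes one jump of size at most $4\eta$.
Therefore
\[
\E\sum_{j=0}^{k-1}|M_{j+1}-M_j|\leq\Gamma+h(8\eta\Gamma+4\eta)\leq5\Gamma+2.
\]
By~\eqref{eq:total}, $D(s_0)\leq L:=1+2Q(5\Gamma+4)$.

A curve in a metric space whose upper metric derivative is at most $L$ at every point is $L$-Lipschitz.
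Changing one coordinate at a time thus gives $\EM_{s_0}\leq L\|w-w'\|_1$ for all positive $w$ and $w'$.
The continuity in Lemma~\ref{lem:coupling} extends this to nonnegative weights.
\end{proof}

\subsection{Putting Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on the scheme of Proposition~\ref{prop:scheme}, which does not depend on $w$.
Its width is bounded in terms of $\tw$ and $|\varphi|$, and its height is $O(\log n)$.
Lemmas~\ref{lem:approx} and~\ref{lem:lip} give the two guarantees, after enlarging $f$.
The running time is linear in the size of the scheme.
\end{proof}

\section{Special Cases}\label{sec:special}

By Lemma~\ref{lem:lip}, any scheme of width $2^{O(\tw+1)}$ and height $O(\log n)$ gives Lipschitz constant $O(\eps^{-1}(\tw+1)\log^{3/2}n)$.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
For max ones and min ones, apply Lemma~\ref{lem:td} to the primal graph.
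Let $B_t$ be the bag at $t$, and let $V_t$ consist of the variables of $B_t$ that are not in the parent bag.
The states of $t$ are the assignments to $B_t\setminus V_t$.
The transitions of a state are its extensions to $B_t$ that satisfy all clauses contained in $B_t$.
Such an extension $a$ determines a state of each child, and $A_a$ is its set of true variables in $V_t$.
From the leaves upward, discard states without transitions and transitions that use discarded states.

Every clause is contained in some bag, so the scheme represents the satisfying assignments.
Its width is $2^{O(\tw+1)}$, as required.
Independent set is the case of max ones with a clause $\bar x_u\vee\bar x_v$ for every edge $uv$.
\end{proof}

\section{Baker's Technique}\label{sec:baker}

We use Baker's layering~\cite{Baker94} with a shift that is independent of the weights.

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
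Let $m=\lceil2/\eps\rceil$, and fix a breadth-first layering of each component.
Choose $j\in\{0,\dots,m-1\}$ uniformly, and delete the layers whose index is $j$ modulo $m$.
The remaining graph has treewidth $O(m)$~\cite{RS84}, and we run the algorithm of Theorem~\ref{thm:special} on it with accuracy $\eps/2$.

Each vertex survives with probability $1-1/m$, so the approximation ratio is at least $(1-1/m)(1-\eps/2)\geq1-\eps$.
Coupling two runs so that they use the same $j$ gives Lipschitz constant $O(\eps^{-1}m\log^{3/2}n)$.
\end{proof}

\section{Lower Bounds for Max Ones}\label{sec:lb}

Section~\ref{sec:template} gives a general construction.
Sections~\ref{sec:wide} and~\ref{sec:narrow} apply it to prove Theorems~\ref{thm:lb_wide} and~\ref{thm:lb_narrow}.

We describe formulas by arbitrary constraints on few variables.
A constraint on $r$ variables is a conjunction of at most $2^r$ clauses, and a clause $l_1\vee\dots\vee l_r$ can be replaced by
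\[
(l_1\vee a_1)\wedge(\bar a_1\vee l_2\vee a_2)\wedge\dots\wedge(\bar a_{r-1}\vee l_r)
\]
with fresh variables of weight zero.
This produces a 3CNF formula, adds $2^{O(r)}$ variables per constraint, and increases the treewidth by at most two.

\subsection{A General Construction}\label{sec:template}

Take the complete $b$-ary tree with leaves at depth $h$, where $b\geq4$ is even.
Mark half of the children of every internal node by $+1$ and the other half by $-1$.
Write $|v|$ for the depth of a node $v$.
For $1\leq j\leq|v|$, let $g_j(v)$ be its ancestor at depth $j-1$, and let $r_j(v)$ be the mark of its ancestor at depth $j$, which may be $v$ itself.
The letters $g$ and $u$ always denote internal nodes and leaves, respectively.

A \emph{strategy} $y$ assigns a sign $y(g)\in\{\pm1\}$ to each internal node.
It gives each node $v$ the string
\[
x^y(v)=\big(y(g_j(v))\,r_j(v)\big)_{1\leq j\leq|v|}.
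\]
A \emph{bias} $z$ assigns a number $z(g)\in[-\sigma,\sigma]$ to each internal node, where $0<\sigma\leq1/2$.
It defines a random walk down the tree that visits $v$ with probability
\[
\mu_z(v)=b^{-|v|}\prod_{j=1}^{|v|}\big(1+z(g_j(v))\,r_j(v)\big).
\]
Passing from a node to a child multiplies $\mu_z$ by at most $3/(2b)$.

Fix a function $\psi\colon\{\pm1\}^h\to\{0,1/R,\dots,1\}$.
Let $P(\beta)$ be its expectation when the inputs are independent with mean $\beta$.
For a node $g$ at depth $j-1$, define
\[
\Delta_y(g)=y(g)\cdot\E\big[\bm x_j\,\psi(x^y(g),\bm x_j,\dots,\bm x_h)\big],
\]
where $\bm x_j,\dots,\bm x_h$ are independent uniform signs.

\begin{lemma}\label{lem:expand}
For every strategy $y$ and bias $z$,
\[
\sum_u\mu_z(u)\,\psi(x^y(u))=P(0)+\sum_g\mu_z(g)\,z(g)\,\Delta_y(g).
\]
\end{lemma}
\begin{proof}
Let $m(v)$ be the expectation of $\psi$ when $x^y(v)$ is completed by uniform signs.
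It equals $P(0)$ at the root and $\psi(x^y(u))$ at a leaf $u$.
A child $v$ of $g$ with mark $r$ has $m(v)=m(g)+r\Delta_y(g)$.
The walk leaves $g$ through a mark of mean $z(g)$, so this step increases $m$ by $z(g)\Delta_y(g)$ in expectation.
Summing over the steps proves the claim.
\end{proof}

We consider formulas with the following structure.
\begin{itemize}
\itemsep=0pt
\item Some variables encode $\ell$ strategies $y^1,\dots,y^\ell$. Every choice of the strategies extends to a satisfying assignment.
\item For each $i\in\{1,\dots,\ell\}$ and each leaf $u$, there are $R$ \emph{output variables}. In a satisfying assignment, exactly $R\,\psi(x^{y^i}(u))$ of them are true.
\item There may be \emph{anchor variables}, which have fixed weights. The true anchors have the same total weight $W\leq1$ in all satisfying assignments.
\end{itemize}
For a positive vector $\nu=(\nu^i(u))_{i,u}$, the weight vector $w(\nu)$ gives weight $\nu^i(u)/(\ell R)$ to each output variable of $(i,u)$.
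Anchors keep their fixed weights, and all other variables have weight zero.
For biases $\vec z=(z^1,\dots,z^\ell)$, put $\mu_{\vec z}=(\mu_{z^i}(u))_{i,u}$ and $w_{\vec z}=w(\mu_{\vec z})$.
Let $d_{\vec z}(Y,Y')$ be the $w_{\vec z}$-weight of the variables on which two assignments $Y$ and $Y'$ differ.

We call the formula \emph{$\Lambda$-decodable} if there are numbers $\Lambda(z,u)$ with $\sum_u\mu_z(u)\Lambda(z,u)\leq\Lambda$ for every bias $z$, such that
\begin{equation}\label{eq:decode}
\sum_{j=1}^h\mu_{z^i}(g_j(u))\,\big|\Delta_{y}(g_j(u))-\Delta_{y'}(g_j(u))\big|\leq\Lambda(z^i,u)\,d_{\vec z}(Y,Y')
\end{equation}
for all $\vec z$, $i$, $u$ and all satisfying assignments $Y,Y'$, where $y$ and $y'$ are their $i$th strategies.

\begin{lemma}\label{lem:template}
Suppose that the formula is $\Lambda$-decodable and that $P(\sigma/2)-P(0)\geq4\eps$.
Then every $(1-\eps)$-approximation algorithm for max ones on this formula has Lipschitz constant
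\[
L\geq\frac{\eps\ell}{2\sigma^2\Lambda}.
\]
The same bound holds for $(1+\eps)$-approximation algorithms for min ones on the formula with its output variables negated.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be such an algorithm for max ones, with $L<\infty$.
Suppose that a function $T$ on satisfying assignments has $|T(Y)-T(Y')|\leq\lambda\,d_{\vec z}(Y,Y')$, and let $\nu,\nu'\geq\mu_{\vec z}/2$ coordinatewise.
Then $d_{\vec z}(Y,Y')\leq2\|w(\nu)|_Y-w(\nu')|_{Y'}\|_1$, and so
\begin{equation}\label{eq:test}
\big|\E\,T(\mathcal A(w(\nu)))-\E\,T(\mathcal A(w(\nu')))\big|\leq2\lambda L\,\|\nu-\nu'\|_1/\ell.
\end{equation}

We first smooth the algorithm.
Let $\zeta$ be a random vector with a smooth density, supported so close to zero that $\|\zeta\|_1\leq\eps/10$ and $|\zeta|\leq\mu_{\vec z}/4$ coordinatewise for all $\vec z$.
Let $H^i_g(\nu)$ be the expectation of $\Delta_{y^i}(g)$ for the output of $\mathcal A(w(\nu+\zeta))$, over both $\zeta$ and $\mathcal A$.
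By~\eqref{eq:decode} and~\eqref{eq:test}, this is the convolution of a continuous function with a smooth density.
It is therefore smooth near every $\mu_{\vec z}$.

Choose all numbers $z^i(g)$ independently and uniformly from $[-\sigma,\sigma]$, and put
\[
G_i=\E_{\vec z}\sum_g\mu_{z^i}(g)\,z^i(g)\,H^i_g(\mu_{\vec z}),\qquad
\bar G=\frac1\ell\sum_{i=1}^\ell G_i.
\]
We bound $\bar G$ from both sides.

\emph{Lower bound.}
By Lemma~\ref{lem:expand}, the output of $\mathcal A(w(\mu_{\vec z}+\zeta))$ has expected $w_{\vec z}$-weight $W+P(0)+\bar G$.
Every satisfying assignment has $w_{\vec z}$-weight at most $2$, and $\zeta$ changes this weight by at most $\eps/10$.
Hence
\[
W+P(0)+\bar G\geq\E_{\vec z}\,\OPT(w_{\vec z})-3\eps.
\]
Consider the strategies $y^i(g)=\operatorname{sign}z^i(g)$.
Averaged over $z^i$, the walk $\mu_{z^i}$ produces a string of independent signs of mean $\E|z^i(g)|=\sigma/2$.
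Thus $\E_{\vec z}\,\OPT(w_{\vec z})\geq W+P(\sigma/2)$, and $\bar G\geq\eps$.

\emph{Upper bound.}
Fix $i$ and write $z=z^i$.
For $\bm\xi$ uniform on $[-\sigma,\sigma]$ and a smooth function $\phi$, integration by parts gives
\[
\E[\bm\xi\,\phi(\bm\xi)]=\E\Big[\frac{\sigma^2-\bm\xi^2}{2}\,\phi'(\bm\xi)\Big].
\]
We apply this to $z(g)$ in the term of $G_i$ indexed by $g$.
The factor $\mu_z(g)$ does not depend on $z(g)$.
The derivative of $\mu_z(u)$ with respect to $z(g)$ is $\mu_z(u)r_j(u)/(1+z(g)r_j(u))$ if $g=g_j(u)$, and it is zero if $u$ is not below $g$.
Grouping the terms by leaves gives
\begin{equation}\label{eq:byparts}
G_i=\E_{\vec z}\sum_u\mu_z(u)\sum_{j=1}^hc_j\,\frac{\partial H^i_{g_j}}{\partial\nu^i(u)}(\mu_{\vec z}),
\qquad
c_j=\mu_z(g_j)\cdot\frac{\sigma^2-z(g_j)^2}{2}\cdot\frac{r_j}{1+z(g_j)r_j},
\end{equation}
where $g_j=g_j(u)$ and $r_j=r_j(u)$.

Now fix $\vec z$ and $u$, and treat the $c_j$ as constants.
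They satisfy $|c_j|\leq\sigma^2\mu_z(g_j)$.
By~\eqref{eq:decode}, the function $T=\sum_jc_j\Delta_{y^i}(g_j)$ meets the hypothesis of~\eqref{eq:test} with $\lambda=\sigma^2\Lambda(z,u)$.
The inner sum in~\eqref{eq:byparts} is a partial derivative of the smoothed expectation of $T$, so it is at most $2\sigma^2\Lambda(z,u)L/\ell$.
It follows that $\eps\leq\bar G\leq2\sigma^2\Lambda L/\ell$.

For min ones, negating the output variables does not change $d_{\vec z}$.
The expected weight becomes $W+1-P(0)-\bar G$, and the expected optimum is at most $W+1-P(\sigma/2)$.
The additive error is again at most $3\eps$, so $\bar G\geq\eps$.
The upper bound on $\bar G$ is unchanged.
\end{proof}

\subsection{Large Treewidth}\label{sec:wide}

Here $\psi$ is a truncated sum.
The anchors hold a code that turns any change of a strategy into a large distance.

\begin{proof}[Proof of Theorem~\ref{thm:lb_wide}]
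Let
\[
h=\Big\lfloor\frac{\log n}{8\log\log n}\Big\rfloor,\qquad b=2h,\qquad
\ell=\Big\lfloor\frac{k}{C\log h}\Big\rfloor\geq1,\qquad\sigma=\frac{112\,\eps}{\sqrt h}.
\]
Then $b^h\leq n^{1/8}$, and $\sigma\leq h^{-1/2}\leq1/2$ for large $n$.

\emph{The function.}
Let $\rho=\lceil4\sqrt h\rceil$ and $R=2\rho$, so that $8\sqrt h\leq R\leq10\sqrt h$.
Define
\[
\psi(x)=\frac12+\frac1R\max\Big\{-\rho,\min\Big\{\rho,\sum_jx_j\Big\}\Big\}.
\]
Flipping one input changes $\psi$ by at most $2/R$, so $|\Delta_y(g)|\leq1/R$.
The derivative $P'(\beta)$ is the sum over $j$ of half the expected increase of $\psi$ when $x_j$ is changed from $-1$ to $+1$.
This increase is nonnegative, and it equals $2/R$ when the other inputs have a sum of absolute value at most $\rho-1$.
For $0\leq\beta\leq h^{-1/2}$, Chebyshev's inequality shows that this sum has absolute value at most $3\sqrt h\leq\rho-1$ with probability at least $3/4$.
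Thus $P'(\beta)\geq3h/(4R)\geq\sqrt h/14$, and $P(\sigma/2)-P(0)\geq4\eps$.

\emph{The anchors.}
Choose a prime $p\in[b,2b]$; for large $n$, we have $p\geq16$.
Regard $\vec y(g)=(y^1(g),\dots,y^\ell(g))$ as a vector in $\mathbb F_p^\ell$.
Give each node a \emph{tag} $\tau(v)\in\mathbb F_p^\ell$ as follows.
The root has tag $0$, and the children of $g$ have tags $\tau(g)+\alpha\,\vec y(g)$ for $\alpha=0,\dots,b-1$.

If two assignments have different pairs $(\tau(g),\vec y(g))$, their tags agree on at most one child of $g$.
Therefore, if they differ in $\vec y(g)$, their tags differ on at least a fraction $(1-1/b)^h\geq1/2$ of the leaves below $g$.

Fix linear forms $\chi_1,\dots,\chi_{5\ell}$ on $\mathbb F_p^\ell$ such that at most half of them vanish on any nonzero vector.
They exist because random forms fail with probability at most $p^\ell2^{5\ell}p^{-5\ell/2}<1$.
For each leaf $u$, form $\chi_\iota$, and element $\alpha\in\mathbb F_p$, create an anchor of weight $b^{-h}/(5\ell)$ that is true exactly when $\chi_\iota(\tau(u))=\alpha$.
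Then $W=1$, and a leaf on which the tags differ contributes at least $b^{-h}$ to the distance.
Consequently,
\begin{equation}\label{eq:code}
d_{\vec z}(Y,Y')\geq\tfrac12\,b^{-|g|}\qquad\text{whenever $Y$ and $Y'$ differ in $\vec y(g)$.}
\end{equation}

\emph{Decodability.}
Fix $i$ and $u$, and write $z=z^i$.
Let $g$ be the highest ancestor of $u$ at which the $i$th strategies of $Y$ and $Y'$ differ.
If there is none, the left side of~\eqref{eq:decode} is zero.
Otherwise, the terms above $g$ vanish, and $\mu_z$ decreases by a factor of at least two per level.
The left side is thus at most $4\mu_z(g)/R$.

Put $Z_j(u)=\prod_{j'\leq j}(1+z(g_{j'}(u))r_{j'}(u))$ for $0\leq j\leq h$, so that $\mu_z(g)=b^{-|g|}Z_{|g|}(u)$.
By~\eqref{eq:code}, we may take $\Lambda(z,u)=8\max_jZ_j(u)/R$.
For a uniformly random leaf, $(Z_j)$ is a martingale with $\E Z_h^2\leq(1+\sigma^2)^h\leq e$.
The Cauchy--Schwarz inequality and Doob's $L^2$ inequality give
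\[
\sum_u\mu_z(u)\Lambda(z,u)=\frac8R\,\E\Big[Z_h\max_jZ_j\Big]\leq\frac{16e}{R}\leq\frac6{\sqrt h}.
\]

\emph{Size and treewidth.}
Each tree node $v$ stores its strategy bits, its tag, and the $\ell$ sums of the strings $x^{y^i}(v)$.
This takes $O(\ell\log h)$ bits.
Each tag coordinate and each sum is a function of $O(\log h)$ bits of the parent.
Each output variable is a function of one sum at its leaf.
Each linear form is evaluated at a leaf through a chain of $\ell$ partial sums, and its anchors are functions of the last one.
Thus every constraint involves $O(\log h)$ variables.

For a tree decomposition, use the bits of a node and its parent as a bag.
At a leaf, attach bags that contain the bits of the leaf, at most two consecutive partial sums, and at most one output or anchor variable.
The treewidth is $O(\ell\log h)$, which is at most $k$ if $C$ is large enough.
The number of variables is $b^h\ell^2h^{O(1)}\leq n$ for large $n$.

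Lemma~\ref{lem:template} now gives $L=\Omega(\ell h^{3/2}/\eps)$, which is the claimed bound.
\end{proof}

\subsection{Bounded Treewidth}\label{sec:narrow}

Here $\ell=R=1$ and there are no anchors.
The function $\psi$ is an iterated tribes function, and the output variables themselves provide decodability.

\begin{proof}[Proof of Theorem~\ref{thm:lb_narrow}]
Let $m\geq2$ be an integer to be chosen later.

\emph{The function.}
Let $\psi_0$ be the function of one sign that is true on $+1$.
Given $\psi_i$, let $p_i(\beta)$ be the probability that it is true on independent signs of mean $\beta$.
Put $p_i=p_i(0)$ and $M_i=\lfloor p_i^{-m}/2\rfloor$.
Let $\psi_{i+1}$ be the OR of $M_i$ AND gates, each applied to $m$ copies of $\psi_i$, with all copies on disjoint consecutive blocks of inputs.
Then
\[
p_{i+1}(\beta)=\Phi_i(p_i(\beta)),\qquad\Phi_i(p)=1-(1-p^m)^{M_i}.
\]
If $p_i\in[1/5,1/2]$, then $M_ip_i^m\in[1/4,1/2]$, and hence $p_{i+1}\in[1-e^{-1/4},1/2]\subseteq[1/5,1/2]$.
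Since $p_0=1/2$, these bounds hold for all $i$.
We take $\psi=\psi_c$, which has $h\leq(m5^m)^c$ inputs.

If $|p-p_i|\leq p_i/(4m)$, then $p\in[7/40,9/16]$ and
\begin{equation}\label{eq:range}
\frac34\leq\Big(\frac p{p_i}\Big)^m\leq\frac43,\qquad
\frac3{16}\leq M_ip^m\leq\frac23,\qquad
(1-p^m)^{M_i}\geq\frac13.
\end{equation}
On this interval, the derivative $\Phi_i'(p)=(m/p)M_ip^m(1-p^m)^{M_i-1}$ therefore lies in $[m/9,4m]$.

Set $\sigma=16\eps(9/m)^c$.
The assumption on $\eps$ gives $\sigma\leq(4m)^{-c}/5$.
By induction, for $|\beta|\leq\sigma$ and $i<c$,
\[
|p_i(\beta)-p_i|\leq(4m)^i\sigma/2\leq p_i/(4m).
\]
Thus~\eqref{eq:range} applies to all these values, and $P(\sigma/2)-P(0)\geq(m/9)^c\sigma/4=4\eps$.

\emph{Influences.}
Evaluate $\psi$ from left to right, skipping the rest of a gate as soon as its value is decided.
Input $j$ is \emph{read} exactly when all earlier children are true at each AND gate above it, and all earlier children are false at each OR gate above it.
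Whether it is read depends only on the values of the earlier inputs that were read.

For $0\leq i<c$, consider the AND gate and the OR gate above input $j$ that were added in the construction of $\psi_{i+1}$.
Let $a_i<m$ and $o_i<M_i$ be their numbers of later children, and put
\[
\gamma_j=\prod_{i=0}^{c-1}p_i^{a_i}(1-p_i^m)^{o_i}\geq(2\cdot5^m)^{-c}.
\]
If input $j$ is read, then $\gamma_j$ is the probability that it is pivotal when the later inputs are uniform.
For a node $g$ at depth $j-1$, we thus have $\Delta_y(g)=y(g)\gamma_j/2$ if input $j$ is read after the prefix $x^y(g)$, and $\Delta_y(g)=0$ otherwise.
We choose $b=4(2\cdot5^m)^c$, so that $3/b\leq\gamma_j$ for all $j$.

\emph{Decodability.}
Fix a leaf $u$ and strategies $y,y'$.
Let $j$ be the first index for which $g=g_j(u)$ has $\Delta_y(g)\neq\Delta_{y'}(g)$; if there is none, \eqref{eq:decode} is trivial.
By induction along the path, the two evaluations read the same inputs before $j$ and see the same values.
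Hence both read input $j$, and $y(g)\neq y'(g)$.
The left side of~\eqref{eq:decode} is at most
\[
\mu_z(g)\Big(\gamma_j+\sum_{i\geq1}\Big(\frac3{2b}\Big)^i\Big)\leq\mu_z(g)\Big(\gamma_j+\frac3b\Big)\leq2\gamma_j\,\mu_z(g).
\]

Continue the walk $\mu_z$ from $g$ to a leaf, and let $x$ and $x'$ be the strings of this leaf under the two strategies.
Condition on the first step, and name the strings so that $x_j=+1$ and $x'_j=-1$.
Consider the following event: at each AND gate above input $j$, all later children are true on $x$, and at each OR gate above input $j$, all later children are false on $x'$.
On this event, every gate above input $j$ is true on $x$ and false on $x'$.
In particular, $\psi(x)\neq\psi(x')$.

The later children occupy disjoint blocks of steps of the walk.
Given the past of the walk, each new sign of either string has mean in $[-\sigma,\sigma]$.
Within a block, each string can therefore be coupled to lie between two strings of independent signs with means $-\sigma$ and $\sigma$.
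All gates are monotone, so by~\eqref{eq:range} the event has probability at least
\[
\prod_{i=0}^{c-1}p_i(-\sigma)^{a_i}\big(1-p_i(\sigma)^m\big)^{o_i}
\geq\prod_{i=0}^{c-1}\Big(\frac34\,p_i^{a_i}\cdot\frac13\Big)\geq4^{-c}\gamma_j.
\]
Hence $d_z(Y,Y')\geq4^{-c}\gamma_j\mu_z(g)$, and the formula is $(2\cdot4^c)$-decodable.

\emph{Size and treewidth.}
The evaluation only has to remember the highest gate above the next input that is already decided, if there is one.
The value of a decided gate is determined by its type.
This gives at most $2c+1$ states at each position, and two states after the last input.

Each tree node $v$ stores its strategy bit and the state reached on $x^y(v)$.
One constraint per tree edge enforces the update, and the output variable of a leaf is a function of its state.
The formula has treewidth $O(\log(c+1))$ and $O_c(b^h)$ variables.
Since $h\log b=2^{O(cm)}$, we can take $m=\Theta_c(\log\log n)$ and have at most $n$ variables.

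Lemma~\ref{lem:template} gives $L\geq\eps/(4^{c+1}\sigma^2)=\Omega_c(m^{2c}/\eps)$.
\end{proof}

\section{Clique-Width}\label{sec:clique}

Section~\ref{sec:DP} uses the graph only through a scheme, so it suffices to construct one.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
In time $f(\cw)n^3$, one can compute a clique-width expression for $G$ whose number of labels is bounded in terms of $\cw$, and in which each vertex passes through $O(\log n)$ disjoint unions~\cite{CK07,Oum08}.
We use the splitting theorem for \MSOo~\cite{CE12}, as stated in~\cite[Section~7]{GKY25}.
Under an edge addition or a relabeling, the solutions of a formula are those of another formula on the argument.
Under a disjoint union, they are a union of boundedly many products of solution families on the two arguments.
Neither operation increases the quantifier rank, so only boundedly many formulas occur up to equivalence.

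Take the vertices and the disjoint unions as the nodes, and take the satisfiable formulas that occur as the states.
This gives a scheme of height $O(\log n)$ whose width is bounded in terms of $\cw$ and $|\varphi|$.
Lemmas~\ref{lem:approx} and~\ref{lem:lip} complete the proof.
\end{proof}

\begin{thebibliography}{99}
\itemsep=0pt
\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.
\bibitem{BL85} M.~Ben-Or and N.~Linial. Collective coin flipping, robust voting schemes and minima of Banzhaf values. In \emph{FOCS}, 1985.
\bibitem{BH98} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.}, 27(6), 1998.
\bibitem{BV10} J.~Brody and E.~Verbin. The coin problem and pseudorandomness for branching programs. In \emph{FOCS}, 2010.
\bibitem{BSU17} M.~Bun, T.~Steinke, and J.~Ullman. Make up your mind: The price of online queries in differential privacy. In \emph{SODA}, 2017.
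\bibitem{Courcelle90} B.~Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inf. Comput.}, 85(1), 1990.
\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
\bibitem{CK07} B.~Courcelle and M.~M. Kant\'e. Graph operations characterizing rank-width and balanced graph expressions. In \emph{WG}, 2007.
\bibitem{CM93} B.~Courcelle and M.~Mosbah. Monadic second-order evaluations on tree-decomposable graphs. \emph{Theor. Comput. Sci.}, 109, 1993.
\bibitem{DSSUV15} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.
\bibitem{EMMZ20} A.~Epasto, M.~Mahdian, V.~Mirrokni, and M.~Zampetakis. Optimal approximation--smoothness tradeoffs for soft-max functions. arXiv:2010.11450, 2020.
\bibitem{FY24} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.
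\bibitem{GKY25} T.~Gima, S.~Kumabe, and Y.~Yoshida. Courcelle's theorem for Lipschitz continuity. arXiv:2506.21118, 2025.
\bibitem{Korhonen21} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS}, 2021.
\bibitem{KY23} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for graph problems. In \emph{FOCS}, 2023.
\bibitem{KY25} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for covering problems. arXiv:2307.08213, 2023.
\bibitem{LVYZ24} Q.~C. Liu, G.~Velegkas, Y.~Yoshida, and F.~Zhou. Pointwise Lipschitz continuous graph algorithms. arXiv:2405.08938, 2024.
\bibitem{MB18} A.~Mensch and M.~Blondel. Differentiable dynamic programming for structured prediction and attention. arXiv:1802.03676, 2018.
\bibitem{Oum08} S.~Oum. Approximating rank-width and clique-width quickly. \emph{ACM Trans. Algorithms}, 5(1), 2008.
\bibitem{RS84} N.~Robertson and P.~D. Seymour. Graph minors III: Planar tree-width. \emph{J. Combin. Theory Ser. B}, 36(1), 1984.
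\bibitem{Steinberger13} J.~Steinberger. The distinguishability of product distributions by read-once branching programs. In \emph{CCC}, 2013.
\bibitem{SVW14} T.~Steinke, S.~Vadhan, and A.~Wan. Pseudorandomness and Fourier growth bounds for width 3 branching programs. arXiv:1405.7028, 2014.
\bibitem{VY23} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. \emph{SIAM J. Comput.}, 52(4), 2023.
\bibitem{YZ26} Y.~Yoshida and Z.~Zhang. Sensitivity lower bounds via locally testable codes. arXiv:2606.31657, 2026.
\end{thebibliography}

\appendix
\section{Analysis of the Martingale Variation}\label{app:variation}

We use the following result.

\begin{theorem}[{\cite[Theorem~1.5]{SVW14}}]\label{thm:svw}
If $F\colon\{\pm1\}^N\to\{0,1\}$ is computed by an oblivious read-once branching program of width $W$, then $\sum_{i=1}^N|\E[\bm x_iF(\bm x)]|\leq(O(\log N))^{W-2}$ for uniform $\bm x$.
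\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:variation}]
The case $k=0$ is trivial, so let $k\geq1$.
Martingale increments are orthogonal, so $\sum_j\E(N_{j+1}-N_j)^2\leq1$.
The Cauchy--Schwarz inequality gives the bound $\sqrt h$.

For the other bound, the expected variation is convex in $\phi$, so we may assume that $\phi$ takes values in $\{0,1\}$.
Let $B=\lceil\log(Kh^2)\rceil$.
Round all transition probabilities to multiples of $2^{-B}$, changing each transition distribution by at most $h^{-2}$ in total variation distance.
From any starting state, the law of the remaining trajectory changes by at most $1/h$.
Hence each conditional expectation of $\phi$ changes by at most $1/h$, and each term $\E|N_{j+1}-N_j|$ by at most $3/h$.
At an additive cost of $3$, we may therefore work with the rounded chain.

Simulate a step of this chain by reading $B$ fair bits as the binary expansion of a point of $[0,1)$.
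The current state determines a partition of $[0,1)$ into at most $K$ intervals, one for each next state.
A prefix of the bits specifies a dyadic interval.
If it lies inside one part, we remember only the next state.
Otherwise its interior contains one of at most $K-1$ cut points, and we remember the current state and the prefix.
There are at most $K+K(K-1)=K^2$ possibilities at each time.
We obtain an oblivious read-once branching program of width $K^2$ and length $kB$ that computes $\phi(\bm s_k)$.

Let $N'_i$ be its acceptance probability given the first $i$ bits.
Since $N'_{jB}=N_j$, the expected variation of $(N_j)$ is at most that of $(N'_i)$.
As in~\cite{BV10}, swap the two outgoing labels at each vertex where necessary, so that the edge labeled $+1$ leads to an acceptance probability at least as large as the other edge does.
This changes neither the probability of reaching a vertex nor the probability of accepting from it.
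The function $F$ computed by the new program thus satisfies
\[
\E[\bm x_iF(\bm x)]=\E|N'_i-N'_{i-1}|.
\]
By Theorem~\ref{thm:svw}, the expected variation for the original chain is at most $3+(O(\log(hB)))^{K^2-2}$.
This is at most $C_K(\log h)^{K^2}$ for a suitable computable $C_K$.
\end{proof}

\end{document}
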